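\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\N}{\mathrm N}
\newcommand{\rb}{\overline\rho}

\title[Binary cubics and perfect powers]{Binary cubic forms and perfect powers over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an irreducible binary cubic over a number field $K$ whose Thue--Mahler equation is insoluble. Assuming two modularity conjectures, \c Turca\c s bounded the exponent in $F(x,y)=z^l$ when $z$ is prime to an auxiliary prime dividing the discriminant exactly once. We remove the auxiliary prime whenever $K$ has a real place, relax the condition on it otherwise, and make the bound explicit in $F$. Over totally real fields we need neither conjecture, outside a set of forms of density zero. We also construct forms satisfying the hypothesis over every number field. Finally we show that the truncated Vojta conjecture implies that all but $O(X^{5/6+\varepsilon})$ classes of forms of discriminant up to $X$ have no solution for any $l\ge4$.
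\end{abstract}

\maketitle

\section{Introduction}

Bennett and Dahmen \cite{BD} studied integral irreducible binary cubics $F$ that take no value supported on the primes dividing twice the discriminant. They showed that $F(x,y)=z^l$ then has no solutions in coprime $x,y$ once the prime $l$ is large. They also gave heuristic reasons to expect that almost all cubic forms satisfy their hypothesis.

\c Turca\c s \cite{Tu} carried the theorem over to a number field $K$, following the work of Freitas--Siksek \cite{FS} and \c Seng\"un--Siksek \cite{SS} on the Fermat equation. He assumes two conjectures, recalled in Section~\ref{s:forms}:
\begin{itemize}
\item Conjecture~\ref{serre}, a case of Serre's modularity conjecture over $K$;
\item Conjecture~\ref{es}, the Eichler--Shimura conjecture over $K$.
\end{itemize}
His main theorem also needs an odd prime $\fq$ dividing the discriminant exactly once, and it treats only the solutions with $\fq\nmid z$. His second theorem dispenses with $\fq$ for totally real Galois fields, but still assumes Conjecture~\ref{es}. Neither comes with a formula for the bound on $l$.

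We fix some notation. A prime of $K$ means a finite prime. Let $F\in\cO_K[X,Y]$ be an irreducible binary cubic of discriminant $\Delta_F$. Let $S$ be any finite set of primes containing those that divide $2\Delta_F$, and put $N_S=\prod_{\fp\in S}\N\fp$. For $P=(x:y)\in\PP^1(K)$ set
\[
m_\fp(P)=v_\fp(F(x,y))-3\min(v_\fp(x),v_\fp(y))\ge0 .
\]
By the \emph{Thue--Mahler equation} we mean the condition
\begin{equation}\label{tm}
P\in\PP^1(K),\qquad m_\fp(P)=0\ \text{ for all }\fp\notin S.
\end{equation}
If $S$ generates the class group, as it does in \cite{Tu}, this is the equation $F(x,y)\in\cO_{K,S}^\times$ in $x,y\in\cO_K$. The superelliptic equation is
\begin{equation}\label{se}
F(x,y)=z^l,\qquad x,y,z\in\cO_K,\quad \gcd(x,y)\text{ supported on }S.
\end{equation}
Call a prime $\fq$ a \emph{witness} for a solution of \eqref{se} if one of the following holds:
\begin{enumerate}
\item[(a)] $\N\fq\equiv3\pmod4$ and $v_\fq(\Delta_F)$ is odd;
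\item[(b)] $\N\fq\equiv2\pmod3$, $3\nmid v_\fq(2\Delta_F)$ and $\fq\nmid\gcd(x,y)$;
\item[(c)] $\fq\nmid2$, $F\bmod\fq$ has a double root and a simple root, and $\fq\nmid\gcd(x,y)$.
\end{enumerate}
Every witness lies in $S$. Finally put
\[
A=\exp\bigl(c_K(N_S\log N_S)^2\bigr)+\max_\fp v_\fp(16\Delta_F),
\]
where $c_K$ is a sufficiently large constant depending only on $K$.

\begin{thm}\label{general}
Let $K$ be a number field satisfying Conjectures~\ref{serre} and~\ref{es}. Suppose that \eqref{tm} is insoluble, and let $l>A$ be prime.
\begin{enumerate}
\item[(i)] If $K$ has a real place, then \eqref{se} has no solutions.
\item[(ii)] If $K$ is totally complex, then \eqref{se} has no solution with a witness.
\end{enumerate}
\end{thm}

An odd prime $\fq\parallel\Delta_F$ with $\fq\nmid z$ is a witness of type (c), so this contains \cite[Theorem 1.1]{Tu}. A prime of type (a) is a witness for every solution. If $\sqrt{-1}\notin K$, the forms having such a prime have density one when ordered by the size of their coefficients. Indeed, the conditions $\fq\parallel\Delta_F$ are independent and have density $(1+o(1))/\N\fq$.

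\begin{thm}\label{real}
Let $K$ be any totally real field. Suppose that \eqref{tm} is insoluble, and let $l>A$ be prime. Then, unconditionally, \eqref{se} has no solution with a witness. It has no solutions at all if $[K:\Q]$ is odd or if Conjecture~\ref{es} holds for $K$.
\end{thm}

Whenever these theorems exclude all solutions, only finitely many points $(x:y)$ arise from \eqref{se} as $l$ runs over all integers $\ge4$. This is because every such integer is divisible by $4$, $6$, $9$ or a prime $\ge5$, and each fixed exponent is covered by Darmon and Granville \cite{DG,Da}.

The hypothesis can be met over every field. For $K=\Q$, an infinite family with insoluble Thue--Mahler equation is given in \cite[Section 9]{BD}.

\begin{thm}\label{examples}
Let $K$ be any number field, $\fq\nmid6$ a prime and $S_0$ a finite set of primes. There are infinitely many irreducible binary cubics $F$ over $\cO_K$, defining distinct cubic fields, such that $\fq\parallel\Delta_F$ and \eqref{tm} is insoluble for $S=S_0\cup\{\fp\mid2\Delta_F\}$.
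\end{thm}

The statement one really wants has no hypothesis on $F$ or $K$, and it is well known to follow from the $abc$ conjecture for $K$. A proof of Vojta's conjecture has very recently been announced \cite{OA}, apparently in the truncated form, which contains $abc$. We know that manuscript only through its citation in \cite{Sk} and have not checked it, so we treat the statement as a hypothesis (Conjecture~\ref{vojta}). Theorems~\ref{general}--\ref{examples} do not use it.

\begin{thm}\label{most}
Assume Conjecture~\ref{vojta} for $K$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{se} in which $z$ is not an $S$-unit has $l\ll_K\log N_S$.
\item[(ii)] Fix $\varepsilon>0$ and a finite set of primes $S_0$, and take $S=S_0\cup\{\fp\mid2\Delta_F\}$. For all but $O(X^{5/6+\varepsilon})$ of the $\GL_2(\cO_K)$-classes of irreducible forms with $|\N\Delta_F|\le X$, equation \eqref{tm} is insoluble and \eqref{se} has no solution for any integer $l\ge4$.
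\end{enumerate}
\end{thm}

Part (i) is the familiar deduction from $abc$. If \cite{OA} is confirmed, it supersedes Theorems~\ref{general} and~\ref{real}, together with their predecessors. Part (ii) goes further, and uses the conjecture in arbitrarily large dimension. There are $\gg X$ classes in all \cite{KW}, so (ii) gives the density-one prediction of \cite[Section 12]{BD} over every number field, with $3$ in place of $A$. The exponent $5/6$ cannot be lowered, since $\Q$ has $\gg X^{5/6}$ monogenic cubic fields \cite{BSW}.

\subsection{Comparison with earlier arguments}
The Frey curve and the use of its $2$-torsion come from \cite{BD}. The way the two conjectures are applied comes from \cite{SS,Tu}. We depart from these papers in three places.
\begin{enumerate}
\item In \cite{SS,Tu} a prime of potentially multiplicative reduction gives irreducibility modulo $l$. By a theorem of Larson and Vaintrob \cite{LV}, a real place does this as well.
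\item The same prime is used there to exclude fake elliptic curves. We show that a prime of potentially \emph{good} reduction with non-abelian local Galois image also excludes them, by a Brauer group argument (Lemma~\ref{compare}). This is the source of (a) and (b). Over totally real fields such a prime puts us in a known case of Conjecture~\ref{es}, which is also exploited in \cite{FS,FK}.
\item A bound for torsion in cohomology and effective multiplicity one give the formula for $A$.
\end{enumerate}
The modular method falls short for solutions without a witness, in two cases. Over totally complex fields we cannot exclude fake elliptic curves. Over totally real fields of even degree we cannot avoid Conjecture~\ref{es}.

Below, $C$ denotes a positive constant that depends only on $K$ and may change from line to line.

\section{Eigenforms over number fields and the two conjectures}\label{s:forms}

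Let $Y(U)$ be the locally symmetric space for $\GL_2/K$ of level $U$, and put $Y_0(\cN)=Y(U_0(\cN))$, as in \cite[Section 2]{Tu}. A complex, respectively mod $l$, eigenform of level $\cN$ is a system of eigenvalues $a_\fp$ of the operators $T_\fp$ on the cohomology of $Y_0(\cN)$ with coefficients in $\mathbb C$, respectively $\overline\F_l$.

The eigenvalues of a complex eigenform are algebraic integers. By \cite{Ha} such a form is either cuspidal or Eisenstein. In the Eisenstein case $a_\fp=\psi_1(\fp)+\psi_2(\fp)$ for two algebraic Hecke characters. A cuspidal form $f$ belongs to a cuspidal automorphic representation $\pi_f$, whose central character $\omega$ has finite order and is unramified at every prime. For $\fp\nmid\cN$, unitarity and \cite[Corollary 2.5]{JS} give
\begin{equation}\label{unitary}
a_\fp(f)=\omega(\fp)\overline{a_\fp(f)},\qquad |a_\fp(f)|<\N\fp+1 .
\end{equation}
A Galois conjugate of $f$ is cuspidal of the same level, with the conjugate central character.

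\begin{conj}\label{serre}
Let $l$ be unramified in $K$. Let $\rb:G_K\to\GL_2(\overline\F_l)$ be odd, irreducible and finite flat above $l$, with cyclotomic determinant and Serre conductor $\cN$. Then some mod $l$ eigenform of level $\cN$ has $a_\fp=\Tr\rb(\Frob_\fp)$ for all $\fp\nmid l\cN$.
\end{conj}

A fake elliptic curve is an abelian surface over $K$ whose algebra $D$ of $K$-endomorphisms is an indefinite quaternion division algebra over $\Q$. These exist only over totally complex fields, and have potentially good reduction everywhere \cite{Jo}. Let $B$ be a fake elliptic curve, or an elliptic curve, in which case we put $D=M_2(\Q)$. For each rational prime $r$ the Tate module gives $\rho_{B,r}:G_K\to(D\otimes\Q_r)^\times$, with cyclotomic reduced norm. We write $t_B$ for its reduced trace.

\begin{conj}\label{es}
Let $f$ be a cuspidal newform of level $\cN$ with trivial central character and rational eigenvalues. Then there is an elliptic or fake elliptic curve $B/K$, with good reduction outside $\cN$, such that $t_B(\Frob_\fp)=a_\fp(f)$ for all $\fp\nmid\cN$.
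\end{conj}

Both statements are contained in the conjectures assumed in \cite{Tu}. The next lemma uses the determinant estimate of Gabber and Soul\'e \cite{So}. Put $\mu(\cN)=\N\cN\prod_{\fp\mid\cN}(1+1/\N\fp)$.

\begin{lem}\label{lift}
The eigenvalues of a complex eigenform of level $\cN$ generate a field of degree at most $C\mu(\cN)$. If $l>\exp(C\mu(\cN))$, every mod $l$ eigenform of level $\cN$ lifts to a complex one.
\end{lem}

\begin{proof}
Let $U(3)$ be the principal congruence subgroup and let $U=U_0(\cN)\cap U(3)$. The arithmetic groups of level $U(3)$ are torsion-free, so $Y(U)\to Y(U(3))$ is a covering, of degree at most $\mu(\cN)$. The base has the homotopy type of a finite simplicial complex \cite{BS}. Hence $Y(U)$ has the homotopy type of a complex of dimension at most $C$ with at most $C\mu(\cN)$ simplices. This bounds its Betti numbers.

Each row of a coboundary matrix has at most $C$ non-zero entries, all $\pm1$. By Hadamard's inequality every minor is at most $\exp(C\mu(\cN))$ in absolute value. The same bound therefore holds for the order of the torsion in each $H^i(Y(U),\Z)$.

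Now $Y_0(\cN)$ is the quotient of $Y(U)$ by a group of order at most $C$. So its complex cohomology has dimension at most $C\mu(\cN)$, which bounds the number of conjugates of an eigenform. For $l$ as stated, its cohomology over $\Z_{(l)}$ is torsion-free. Eigenforms then lift by the lemma of Ash and Stevens; see \cite[Section 2.1]{SS}.
\end{proof}

\section{The Frey curve and its local properties}

Given $P=(x:y)$, choose $x',y'\in K$ with $xy'-x'y=1$ and write
\[
F(xX+x'Y,\ yX+y'Y)=aX^3+bX^2Y+cXY^2+dY^3 .
\]
Thus $a=F(x,y)\ne0$. Up to quadratic twist, the curve of Bennett and Dahmen is
\begin{equation}\label{frey}
E_P:\ Y^2=X^3+bX^2+acX+a^2d .
\end{equation}
Its invariants are
\[
\Delta=16a^2\Delta_F,\qquad c_4=16(b^2-3ac),\qquad j(P)=c_4^3/\Delta .
\]
Another choice of $(x',y')$ translates $X$, and scaling $(x,y)$ by $\xi$ twists the curve by $\xi$. A root of the cubic in \eqref{frey} generates the field $L=K(\theta)$, where $F(\theta,1)=0$. So $E_P[2]$ is irreducible, independent of $P$, and unramified outside $S$.

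At a given prime $\fp$ we may take $x,y,x',y'$ to be $\fp$-integral. Then \eqref{frey} is $\fp$-integral and $v_\fp(a)=m_\fp(P)$. We call this the \emph{local model}.

\begin{lem}\label{reduction}
If $m_\fp(P)>v_\fp(16\Delta_F)$, then $v_\fp(j(P))<0$. If $\fp\nmid2\Delta_F$, the local model has good reduction when $m_\fp(P)=0$, and otherwise has multiplicative reduction with $v_\fp(j(P))=-2m_\fp(P)$.
\end{lem}

\begin{proof}
Write $v=v_\fp$. We have $\Delta_F\equiv b^2(c^2-4bd)\pmod a$. If $v(a)>v(\Delta_F)$, it follows that $v(b^2-3ac)=2v(b)\le v(\Delta_F)$, and so $v(j(P))\le2v(16\Delta_F)-2v(a)$. If moreover $\fp\nmid2\Delta_F$, then $c_4$ is a unit. The lemma follows from the formula for $\Delta$.
\end{proof}

\begin{lem}[cf.\ {\cite[Proposition 6.2]{BD}}]\label{converse}
If an elliptic curve $E_0/K$ has $E_0[2]\cong E_P[2]$ and potentially good reduction outside $S$, then \eqref{tm} is soluble.
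\end{lem}

\begin{proof}
Write $E_0:Y^2=g(X)$, where $g$ has a root $\theta_0$ generating $L$. A $K$-linear relation between $1,\theta,\theta_0,\theta\theta_0$ shows that $\theta$ and $\theta_0$ are $\GL_2(K)$-equivalent. Hence $\theta$ is $\mathrm{SL}_2(K)$-equivalent to a $K^\times$-multiple of $\theta_0$. So $E_0$ is a quadratic twist of some $E_{P_0}$, and $P_0$ solves \eqref{tm} by Lemma~\ref{reduction}.
\end{proof}

Fix a set $\mathcal M$ consisting of three primes from each ray class of $K$ modulo $8$.

\begin{lem}\label{twist}
Let $E/K$ be an elliptic curve, and let $\Sigma$ be the set of primes $\fp$ such that $E/K_\fp$ has a semistable quadratic twist. For at least three primes $\fm\in\mathcal M$, some quadratic twist of $E$ over $K$ is semistable throughout $\Sigma\setminus\{\fm\}$.
\end{lem}

\begin{proof}
By weak approximation we may assume that $E$ is semistable at the primes of $\Sigma$ above $2$. Let $\mathfrak d$ be the product of the additive primes in $\Sigma$. For three primes $\fm\in\mathcal M$ we have $\mathfrak d\fm=(\delta)$ with $\delta\equiv1\pmod 8$. Then $\delta$ is a square at each prime above $2$, and we twist by $\delta$.
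\end{proof}

Let $W_\fq\supset I_\fq$ be the Weil and inertia groups at $\fq$. Let $\sigma\in W_\fq$ have degree $n\ge0$, meaning that it lifts the $n$-th power of Frobenius. For an elliptic or fake elliptic curve $B$ and $\fq\nmid r$, the trace $t_B(\sigma)$ is an integer independent of $r$. By \cite{ST} and the theory of the Tate curve,
\begin{equation}\label{traces}
|t_B(\sigma)|\le2\N\fq^{n/2}\qquad\text{or}\qquad t_B(\sigma)=\pm(1+\N\fq^n),
\end{equation}
according as the reduction is potentially good or potentially multiplicative.

Call an elliptic curve $E$ \emph{abelian at $\fq$} if it has potentially good reduction there and $\rho_{E,r}(W_\fq)$ is abelian. This is invariant under quadratic twist. It is independent of $r$, because commutators lie in $I_\fq$, where the kernel of $\rho_{E,r}$ is independent of $r$.

\begin{lem}\label{witness}
If $\fq$ is a witness for a solution of \eqref{se} with $l>v_\fq(16\Delta_F)$, then $E_P$ is not abelian at $\fq$, where $P=(x:y)$.
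\end{lem}

\begin{proof}
Suppose that it is, and let $e$ be the order of the image of inertia. Good reduction is attained over an extension with ramification index $e$, so $12\mid e\,v_\fq(\Delta)$. By local class field theory, the part of $e$ prime to $\N\fq$ divides $\N\fq-1$.

In case (a) this gives $4\nmid e$, whereas $v_\fq(\Delta)$ is odd. In cases (b) and (c) we have $m_\fq(P)=l\,v_\fq(z)$, which must vanish by Lemma~\ref{reduction}. In case (b) we then have $3\nmid e$, while the local model has $v_\fq(\Delta)=v_\fq(16\Delta_F)\not\equiv0\pmod3$. In case (c) the local model reduces to a nodal cubic. Each case is contradictory.
\end{proof}

\begin{lem}\label{compare}
Let $E$ be an elliptic curve and $B$ an elliptic or fake elliptic curve over $K$. Suppose that $l>2\N\fq+2$ and that the $l$-adic traces $t_E$ and $t_B$ are congruent modulo $l$ on $G_K$.
\begin{enumerate}
\item[(i)] $E$ has potentially good reduction at $\fq$ if and only if $B$ does.
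\item[(ii)] If $B$ is fake, then $E$ is abelian at $\fq$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{traces}, $t_E=t_B$ on the elements of $W_\fq$ of degree $0$ or $1$. This gives (i).

Suppose that $B$ is fake and $E$ is not abelian at $\fq$. By (i), $E$ has potentially good reduction. Choose $\sigma\in I_\fq$, and $\tau\in W_\fq$ of degree $0$ or $1$, whose images under $\rho_{E,r}$ do not commute. For $\fq\nmid r$, let $g,h$ be the images of $\sigma,\tau$ under either $\rho_{E,r}$ or $\rho_{B,r}$, and put
\[
u=2g-t_E(\sigma),\qquad w=gh-hg .
\]
Both have reduced trace zero, so $\alpha=u^2$ and $\beta=w^2$ are scalars, and $uw=-wu$. These scalars are universal integer polynomials in the reduced traces of $g,h,gh$ and the reduced norms of $g,h$. They are therefore integers, independent of $r$ and the same for $E$ and $B$.

Compute them for $E$. As $g$ is non-scalar of finite order, $\alpha\ne0$. The commutator $ghg^{-1}h^{-1}$ is non-trivial, of finite order and of determinant $1$. So $1$ is not one of its eigenvalues, and $\beta\ne0$.

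It follows that the quaternion algebra $(\alpha,\beta)_{\Q_r}$ is isomorphic both to $M_2(\Q_r)$ and to $D\otimes\Q_r$. Thus $D$ splits at every rational prime except possibly the one below $\fq$, and it splits at infinity. The number of ramified places is even, so $D$ is split. This is a contradiction.
\end{proof}

\begin{lem}\label{irreducible}
Let $E/K$ be semistable above $l$, where $l>C$. Suppose that $K$ has a real place, or that $E$ is not abelian at some $\fq$ with $l>4\N\fq^{12}$. Then $\rb_{E,l}$ is absolutely irreducible. If $E$ has potentially good reduction at such a $\fq$, then already $\rb_{E,l}|_{W_\fq}$ is absolutely irreducible.
\end{lem}

\begin{proof}
For the last assertion, some commutator in $\rho_{E,l}(W_\fq)$ is non-trivial of order dividing $24$. Its reduction modulo $l$ is not unipotent, so the image lies in no Borel subgroup.

Now let $\psi$ be a character occurring in $\rb_{E,l}\otimes\overline\F_l$. For $l>C$, \cite[Theorem 1]{LV} leaves two possibilities.

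The first is that $\psi$ is $\F_l$-valued and $\psi^{12}=\chi_l^6$, with $\chi_l$ the cyclotomic character. Since $l$ is unramified in $K$ and $E$ is semistable above $l$, on inertia above $l$ we have $\psi\in\{1,\chi_l\}$. This forces $l-1\mid6$.

The second is that $\psi^{12}=\psi'^{12}$, where $\psi'$ occurs in $\rb_{E',l}\otimes\overline\F_l$ for a CM curve $E'/K$ whose CM field lies in $K$. Then $K$ is totally complex, so we may assume that $E$ is potentially multiplicative at $\fq$. For $\sigma\in W_\fq$ of degree one we get $1+\N\fq^{12}\equiv t_{E'}(\sigma^{12})\pmod l$, which contradicts \eqref{traces}.
\end{proof}

\section{Effective Chebotarev and multiplicity one}

We need two known results in a form that avoids a given non-empty finite set of primes $T$. Put $N_T=\prod_{\fp\in T}\N\fp$.

\begin{lem}\label{cheb}
Let $M/K$ be Galois, unramified outside $T$, and of degree bounded in terms of $K$. Every conjugacy class of $\Gal(M/K)$ contains $\Frob_\fp$ for some $\fp\notin T$ with $\N\fp\le N_T^C$.
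\end{lem}

\begin{proof}
Let $n$ be the product of the rational primes below $T$, and fix a prime $k>[K:\Q]$. The field $M'=M(\zeta_k,n^{1/k})$ is ramified at every prime of $T$ and has absolute discriminant at most $N_T^C$. By \cite[Theorem 1.1]{LMO}, each class of $\Gal(M'/K)$ contains the Frobenius of an unramified prime whose norm is at most a fixed power of that discriminant.
\end{proof}

\begin{lem}\label{multone}
Let $f,f'$ be cuspidal eigenforms whose level is supported on $T$ and has norm at most $CN_T^2$. If $\pi_{f,\fp}\cong\pi_{f',\fp}$ for all $\fp\notin T$ with $\N\fp\le N_T^C$, then $\pi_f=\pi_{f'}$.
\end{lem}

\begin{proof}
Brumley \cite[Theorem 7]{Br} shows that two cuspidal representations of analytic conductor at most $Q$ are equal if they agree at all primes of norm at most $CQ^C$ where both are unramified.

By the Chinese remainder theorem there is $\delta\in\cO_K$ with $0<|\N\delta|\le N_T^C$ that has valuation one at the primes of $T$ where $\pi_f$ is unramified, and is a local square at the other primes of $T$. Twist both representations by the character of $K(\sqrt\delta)$. The first becomes ramified throughout $T$, and both analytic conductors are at most $N_T^C$. Now apply Brumley's theorem.
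\end{proof}

\section{The proof of Theorem \ref{general}}\label{s:general}

Suppose that $(x,y,z)$ solves \eqref{se} with $l>A$, and put $P=(x:y)$. If the solution has a witness, fix one and call it $\fq$. By assumption it has one when $K$ is totally complex. By Lemma~\ref{witness}, $E_P$ is not abelian at $\fq$.

Use Lemma~\ref{twist} to choose distinct $\fm,\fm'\in\mathcal M$, both different from $\fq$, and corresponding twists $E,E'$ of $E_P$. Put $T=S\cup\mathcal M$, so that $N_T\le CN_S$. Call $\fp$ \emph{small} if $\fp\notin T$ and $\N\fp\le N_T^{C_0}$. Here $C_0$ is large enough for the uses of Lemmas~\ref{cheb} and~\ref{multone} below, and $c_K$ is chosen after $C_0$.

\medskip
\noindent\emph{Step 1: an eigenform.}
For $\fp\notin S$ we have $m_\fp(P)=l\,v_\fp(z)$. By Lemma~\ref{reduction}, $E$ is semistable outside $S\cup\{\fm\}$, and $l\mid v_\fp(j(P))$ at its multiplicative primes outside $S$. Let $\cN$ be the conductor of $E$ with all multiplicative primes satisfying $l\mid v_\fp(j(P))$ removed. It is supported on $S\cup\{\fm\}$. Conductor exponents are at most $2$ away from $6$, and at most $C$ everywhere, so
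\[
\N\cN\le CN_T^2,\qquad \mu(\cN)\le CN_T^2\log N_T .
\]

The representation $\rb=\rb_{E,l}$ has cyclotomic determinant and is finite flat above $l$, and its Serre conductor divides $\cN$. It is absolutely irreducible by Lemma~\ref{irreducible}. Conjecture~\ref{serre} and Lemma~\ref{lift} give a complex eigenform $f$ of level dividing $\cN$, and a prime $\lambda\mid l$ of its field of eigenvalues, such that
\begin{equation}\label{cong}
a_\fp(f)\equiv t_E(\Frob_\fp)\pmod\lambda\qquad(\fp\nmid l\cN).
\end{equation}
Since $\rb$ is absolutely irreducible, $f$ is cuspidal. We may take it to be new.

\medskip
\noindent\emph{Step 2: $f$ is rational with trivial character.}
We make an argument of Mazur quantitative. Let $\fp$ be small. By \eqref{unitary}, \eqref{traces} and Lemma~\ref{lift}, the difference of the two sides of \eqref{cong} has norm at most $(2\N\fp+2)^{C\mu(\cN)}<l$ in absolute value. Hence
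\begin{equation}\label{equal}
a_\fp(f)=t_E(\Frob_\fp)\in\Z\qquad\text{for all small }\fp .
\end{equation}

Let $\omega$ be the central character of $f$. If $\fp$ is small and $\Frob_\fp$ has order $3$ on $E[2]$, then $a_\fp(f)$ is odd, so $\omega(\fp)=1$ by \eqref{unitary}. Apply Lemma~\ref{cheb} to the compositum of $K(E[2])$ and the narrow Hilbert class field. It shows that $\omega$ is trivial on every element of $G_K$ that has order $3$ on $E[2]$. These elements generate a subgroup of index at most $2$, so $\omega^2=1$.

Thus $f$ and its Galois conjugates have the same local components at all small primes. By Lemma~\ref{multone}, $f$ has rational eigenvalues.

Suppose that $\omega\ne1$. Then \eqref{unitary} gives $\pi_f\cong\pi_f\otimes\omega$, so $f$ is induced from an algebraic Hecke character of a quadratic extension \cite{LL}. It therefore has an $l$-adic representation, of determinant $\omega\chi_l$. By \eqref{cong} its reduction has the same traces as $\rb$, and so the same determinant. This is absurd, so $\omega=1$.

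\medskip
\noindent\emph{Step 3: the prime $\fm$.}
By \eqref{unitary}, \eqref{traces} and \eqref{cong},
\begin{equation}\label{mult}
\text{every multiplicative prime of $E$ in $T$ divides $\cN$.}
\end{equation}
Steps 1 and 2, and hence \eqref{mult}, apply equally to $E'$ and its ideal $\cN'$. If $\fm\notin S$, then $E'$ is semistable at $\fm$ and $\fm\nmid\cN'$. So $E'$ has good reduction at $\fm$, and $E$ has potentially good reduction there.

\medskip
\noindent\emph{Step 4: an elliptic curve.}
Conjecture~\ref{es} attaches to $f$ an elliptic or fake elliptic curve $B$, with good reduction outside $S\cup\{\fm\}$. By \eqref{cong} and Chebotarev's theorem, $t_B\equiv t_E\pmod l$ on $G_K$. If $K$ has a real place, then $B$ is not fake. If $K$ is totally complex, the same follows from Lemma~\ref{compare}(ii) at $\fq$.

\medskip
\noindent\emph{Step 5: conclusion.}
By Step 3 and Lemma~\ref{compare}(i), the elliptic curve $B$ has potentially good reduction outside $S$. By \eqref{equal} and Lemma~\ref{cheb} for $K(E[2],B[2])$, every element of $G_K$ has the same characteristic polynomial on $B[2]$ as on $E[2]$. As $E[2]$ is irreducible, $B[2]\cong E[2]$. Lemma~\ref{converse} now gives a solution of \eqref{tm}, contrary to hypothesis. \qed

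\section{Totally real fields and the proof of Theorem \ref{real}}

We keep the notation of Section~\ref{s:general}. The conjectures were used only in Steps 1 and 4.

Since \eqref{tm} is insoluble, some $\fp\notin S$ divides $z$, and then $v_\fp(j(P))\le-2l$. Only finitely many elements of $K$ are $j$-invariants of non-modular curves \cite[Theorem 5]{FLS}. So $E$ and $E'$ are modular for $l>C$. This constant is ineffective, but it does not depend on $F$.

The level-lowering theorem \cite[Theorem 7]{FS} applies to a modular curve, semistable above $l$, with irreducible $l$-torsion and with minimal discriminant of valuation divisible by $l$ above $l$. It is enough that $l\ge5$ be unramified in $K$ and that $\Q(\zeta_l)^+\not\subset K$. All this holds here. The theorem gives a Hilbert newform $f$ of parallel weight $2$ and level $\cN$ satisfying \eqref{cong}. This replaces Step 1, for both $E$ and $E'$, and Steps 2 and 3 are unchanged.

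By the theorem of Blasius and Hida \cite[Theorem 8]{FS}, $f$ comes from an elliptic curve of conductor $\cN$ if $[K:\Q]$ is odd, or if $\pi_f$ is in the discrete series at some prime. We check the latter at a witness $\fq$, where $E$ is not abelian.

If $E$ is potentially multiplicative at $\fq$, then it is multiplicative there by our choice of twist. By \eqref{mult}, $\fq\parallel\cN$, so $\pi_{f,\fq}$ is special.

Otherwise $\rb|_{W_\fq}$ is absolutely irreducible by Lemma~\ref{irreducible}. Local--global compatibility \cite{Ca,Ta} then shows that $\pi_{f,\fq}$ is supercuspidal.

So in every case of the theorem we obtain the elliptic curve $B$ of Step 4, and Step 5 gives a contradiction. \qed

\section{Insoluble Thue--Mahler equations and the proof of Theorem \ref{examples}}

As in \cite[Section 9]{BD}, the obstruction comes from cubic residues. We build the cubic field first, by class field theory.

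Choose a quadratic extension $M/K$ ramified at $\fq$, with non-trivial automorphism $\sigma$. Then $M\ne K(\zeta_3)$. Enlarge $S_0$ so that it contains the primes that divide $6$ or ramify in $M$, and so that $\cO_{K,S_0\setminus\{\fq\}}$ and $\cO_{M,S_0}$ are principal. Generators of primes will be taken in the rings of $S_0$-integers. Let $U=\cO_{M,S_0}^\times$ and $\Omega=M(\zeta_3,U^{1/3})$.

Let $\fp\notin S_0$ split completely in $\Omega$, and choose $\fP\mid\fp$ in $M$. The group $(\cO_M/\fP)^\times/U$ has a quotient of order $3$. So there is a character $\eta:G_M\to\Z/3\Z$, ramified exactly at $\fP$, which vanishes at another prime outside $S_0$ if and only if a generator of that prime is a cube modulo $\fP$. Put $\chi_\fp=\eta-\eta^\sigma$. It is ramified exactly above $\fp$, and $\chi_\fp^\sigma=-\chi_\fp$.

Fix one such $\fp$, with generator $\pi$, and let $\varpi$ generate $\fP$. The same construction over $K$ gives a cyclic cubic extension $K'/K$, ramified exactly at $\fp$. A prime outside $S_0\cup\{\fp\}$ splits in $K'$ if and only if its generator is a cube modulo $\fp$.

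The fields $\Omega K'$ and $\Omega'=\Omega((\varpi/\sigma\varpi)^{1/3})$ are Galois over $K$. They are cubic over $\Omega$, being ramified above $\fp$. The conjugation action of $G_K$ on $\Gal(\Omega K'/\Omega)$ is trivial. On $\Gal(\Omega'/\Omega)$ it is the product of the characters of $M$ and $K(\zeta_3)$, which is non-trivial. So the two fields differ, and infinitely many primes $\fr\notin S_0\cup\{\fp\}$ split completely in $\Omega K'$ but not in $\Omega'$. For such a prime put $S_1=S_0\cup\{\fp,\fr\}$. Then:
\begin{enumerate}
\item the image of $\cO_{K,S_1}^\times$ in $K_\fp^\times/K_\fp^{\times3}$ is generated by $\pi$;
\item $\chi_\fr(\Frob_\fP)\ne0$.
\end{enumerate}

Each of the characters $\chi_\fp\pm\chi_\fr$ cuts out a non-abelian sextic extension of $K$, and so determines a cubic extension of $K$. By (2), the completions of these two cubic fields at $\fp$ are distinct totally ramified cyclic extensions of $K_\fp$. Let $L$ be one of the two fields, chosen with $L_\fp\ne K_\fp(\pi^{1/3})$. It is unramified outside $S_1$ and totally ramified at $\fr$, and inertia at $\fq$ acts through a transposition.

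Take the index form of the integral closure of $\cO_{K,S_0\setminus\{\fq\}}$ in $L$, and clear denominators by a unit of $\cO_{K,S_0\setminus\{\fq\}}$. This gives a form $F$ over $\cO_K$ defining $L$, with $\fq\parallel\Delta_F$ and $2\Delta_F\in\cO_{K,S_1}^\times$.

Suppose that $P$ solves \eqref{tm} for $S_1$. We may scale $(x,y)$ so that $F(x,y)$ is an $S_1$-unit. The cubic in \eqref{frey} then has an $S_1$-unit as discriminant. Write $L_\fp=K_\fp(\gamma)$, with $\gamma^3=\pi_0$ a uniformizer of $K_\fp$, and write a root of the cubic as $u_0+u_1\gamma+u_2\gamma^2$. The discriminant is
\[
-27(u_1^3\pi_0-u_2^3\pi_0^2)^2 .
\]
The two terms in the bracket have different valuations, so this is $\pi_0^{\pm1}$ times a cube. By (1) we get $L_\fp=K_\fp(\pi^{1/3})$, a contradiction.

So \eqref{tm} is insoluble for $S_1$, and hence for the smaller set $S$. Different primes $\fr$ give different fields $L$. \qed

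\section{Vojta's conjecture and the proof of Theorem \ref{most}}

In this section heights are relative to $K$. Implied constants may depend on $K$, $S_0$ and $\varepsilon$. For a divisor $D$ and a $K$-point $Q\notin D$, let $N^{(1)}(D,Q)$ be the sum of $\log\N\fp$ over the primes at which $Q$ meets $D$ in a fixed model. We use the following case of the conjecture in \cite{Vo}.

\begin{conj}\label{vojta}
Let $V/K$ be a smooth projective variety, $D$ a simple normal crossings divisor, $\mathcal A$ an ample divisor and $\varepsilon>0$. There is a proper closed subset $Z\supset D$ of $V$ such that, for all $Q\in V(K)\setminus Z$,
\[
h_{K_V+D}(Q)\le N^{(1)}(D,Q)+\varepsilon h_{\mathcal A}(Q)+O(1).
\]
\end{conj}

For $t\in K\setminus\{0,1728\}$, let $H(t)$ be the multiplicative height. Let $R(t)$ be the product of the norms of the primes at which $t$ reduces to $0$, $1728$ or $\infty$. The case $V=\PP^1$ of the conjecture is the $abc$ inequality
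\begin{equation}\label{abc}
R(t)\gg H(t)^{1-\varepsilon}.
\end{equation}
The next lemma gives the expected upper bound in a counting problem going back to Mazur \cite{Ma}. The idea that Vojta's conjecture makes rational points repel each other is McKinnon's \cite{Mc}. We apply it to long tuples of points.

\begin{lem}\label{count}
Assume Conjecture~\ref{vojta}. The set $\Sigma$ of those $t$ with $H\le H(t)<2H$ and $R(t)\le R$ has $O(RH^{-1+\varepsilon})$ elements.
\end{lem}

\begin{proof}
We may assume that $H$ is large. By \eqref{abc} and the trivial bound for $R(t)$, we may also assume that $H^{1-\varepsilon}\ll R\ll H^3$. Fix $k\ge3$ with $5/(k-2)<\varepsilon$.

Let $W=(\PP^1)^k$, and let $D_0$ be the divisor on which some coordinate is $0$, $1728$ or $\infty$. Then $K_W+D_0$ has multidegree $(1,\dots,1)$. Blow up the three points where the small diagonal meets $D_0$. Then blow up the strict transform of that diagonal, with exceptional divisor $\mathcal E$. Call the result $\pi:V\to W$, and let $D$ be the reduced preimage of $D_0$.

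Each of the three points lies on $k$ components of $D_0$, so the first blow-ups preserve the log canonical class. After them, the diagonal meets the boundary transversally, and only in its exceptional components. Hence $D$ has simple normal crossings and
\[
K_V+D=\pi^*(K_W+D_0)+(k-2)\mathcal E .
\]

Let $t_1,\dots,t_k\in\Sigma$ be not all equal, and let $Q\in V(K)$ be the point above this tuple. Then $h_{\mathcal A}(Q)\ll\log H$ for a fixed ample $\mathcal A$, and $N^{(1)}(D,Q)\le k\log R+O(1)$. Suppose that the $t_i$ have a common reduction modulo a large prime $\fp$, other than $0,1728,\infty$. Then $h_{\mathcal E}(Q)\ge\log\N\fp-O(1)$. If $Q\notin Z$, the conjecture, applied with a small enough parameter, gives
\[
k\log H+(k-2)\log\N\fp\le k\log R+\log H+O(1).
\]
Since $R/H\ll H^2$, this implies
\[
\N\fp\ll(R/H)\,H^{5/(k-2)}\le RH^{-1+\varepsilon}.
\]

Put $M=RH^{-1+2\varepsilon}\gg H^\varepsilon$. For large $H$, the last bound fails for every $\fp$ with $M\le\N\fp\le2M$. Fix a non-zero polynomial that vanishes on $\pi(Z)$ and on the diagonal, of degree at most $n$ in each variable. It cannot vanish on all $k$-tuples drawn from a set of more than $n$ elements. So modulo such a $\fp$, each residue class other than $0,1728,\infty$ contains at most $n$ elements of $\Sigma$.

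There are $\gg M/\log M$ such primes, and each $t\in\Sigma$ reduces to $0$, $1728$ or $\infty$ at only $O(\log H)$ primes. So there is one such $\fp$ at which at most half of $\Sigma$ does this. Hence $\#\Sigma\le4nM$, and it remains to rename $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{most}]
Take $S_0=\emptyset$ in part (i). For $j\in K\setminus\{0,1728\}$, let $n_1,\dots,n_5$ be the products of the norms of the primes $\fp\nmid6$ outside $S_0$ that satisfy, respectively:
\begin{enumerate}
\item $v_\fp(j)$ is positive and prime to $3$;
\item $v_\fp(j-1728)$ is positive and odd;
\item $v_\fp(j)$ is negative and odd;
\item $v_\fp(j)\in\{-2,-4,-6\}$;
\item $v_\fp(j)\le-8$ is even.
\end{enumerate}
Write $H=H(j)$. The numerators of $j$ and $j-1728$ and the denominator of $j$ have norm $O(H)$. Therefore
\begin{equation}\label{radical}
R(j)\ll H^{5/6}n_1^{2/3}n_2^{1/2}n_3n_4n_5,\qquad n_3n_4^2n_5^8\le H .
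\end{equation}

Suppose that $j=j(P)$. At a prime of type (1) the curve $E_P$ has potentially good reduction and $3\nmid v_\fp(\Delta)$. So inertia contains an element of order $3$ on $E_P[2]$, and $L$ is totally ramified. At primes of types (2) and (3) the valuation $v_\fp(\Delta)$ is odd, so $L$ is ramified. At primes of type (4), $L$ is unramified by the theory of the Tate curve.

\smallskip
(i) We may assume that $l\ge4$. Let $z_0\ge2$ be the product of the norms of the primes outside $S$ that divide $z$. By Lemma~\ref{reduction}, $z_0^{2l}\le H$. By \eqref{radical},
\[
R(j)\ll H^{5/6}N_Sz_0\le H^{23/24}N_S .
\]
So \eqref{abc} gives $4^l\le H\ll N_S^{48}$.

\smallskip
(ii) Put $Y(j)=n_1^2n_2n_3n_4^2$. Eliminating $n_5$ from \eqref{radical}, and then using $H\ge n_3n_4^2$, we find
\[
\frac{R(j)}H\ll n_1^{2/3}n_2^{1/2}n_3^{7/8}n_4^{3/4}H^{-1/24}
\le\frac1{n_4}\min\bigl(Y(j)^{5/6},\ Y(j)^{7/8}H^{-1/24}\bigr).
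\]
Apply Lemma~\ref{count} in dyadic ranges of $H$ and $n_4$. The sum over $H$ converges when $\varepsilon<1/24$, and we obtain
\begin{equation}\label{sum}
\sum_{Y(j)\le Y}n_4(j)\ll Y^{5/6+\varepsilon}.
\end{equation}

We take classes of forms for the usual action twisted by the determinant. By the Delone--Faddeev correspondence, the class of $F$ is determined by an $\cO_K$-order in $L$. Its index ideal $\mathfrak i$ satisfies $(\Delta_F)=\mathfrak i^2\mathfrak d_{L/K}$. Orders are counted according to their index by the Euler product
\[
\zeta_L(s)\,\zeta_L(2s)^{-1}\,\zeta_K(2s)\,\zeta_K(3s-1);
\]
see \cite{DW}. So there are $O(\N\mathfrak i^{1/2})$ orders of index $\mathfrak i$, uniformly in $L$.

Suppose that $|\N\Delta_F|\le X$, and that $P$ solves \eqref{tm} or comes from a solution of \eqref{se} with $l\ge4$. Put $j=j(P)$. Since $E_P[2]$ is irreducible, $j\ne1728$.

If $j\ne0$, then $j$ determines $L$. By Lemma~\ref{reduction}, each prime of type (4) divides $\Delta_F$. It is unramified in $L$, so it divides $\mathfrak i$. Thus $\mathfrak i$ is the product of these primes and an ideal $\mathfrak g$. Since $\N\mathfrak d_{L/K}\ge n_1^2n_2n_3$, we have $\N\mathfrak g^2\le X/Y(j)$. The number of classes that give rise to $j$ is therefore
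\[
\ll\sum_{\mathfrak g}(n_4\N\mathfrak g)^{1/2}\ll n_4\,(X/Y(j))^{3/4}.
\]
Summing by means of \eqref{sum}, over dyadic ranges of $Y(j)\le X$, gives $O(X^{5/6+\varepsilon})$.

If $j=0$, then $L=K(m^{1/3})$ for some $m\in K^\times$. Every $\fp\nmid3$ with $3\nmid v_\fp(m)$ occurs squared in $\mathfrak d_{L/K}$. So there are $O(Y^{1/2+\varepsilon})$ such fields with $Y\le\N\mathfrak d_{L/K}<2Y$. Each contributes $O((X/Y)^{3/4})$ classes, for a total of $O(X^{3/4})$.
\end{proof}

\begin{thebibliography}{LMO}
\bibitem[BD]{BD} M. A. Bennett and S. R. Dahmen, \emph{Klein forms and the generalized superelliptic equation}, Ann. of Math. 177 (2013), 171--239.
\bibitem[BSW]{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Squarefree values of polynomial discriminants I}, Invent. Math. 228 (2022).
\bibitem[BS]{BS} A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
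\bibitem[Br]{Br} F. Brumley, \emph{Effective multiplicity one on $\GL_n$ and narrow zero-free regions for Rankin--Selberg $L$-functions}, Amer. J. Math. 128 (2006).
\bibitem[Ca]{Ca} H. Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup. 19 (1986).
\bibitem[Da]{Da} H. Darmon, \emph{Faltings plus epsilon, Wiles plus epsilon, and the generalized Fermat equation}, C. R. Math. Rep. Acad. Sci. Canada 19 (1997).
\bibitem[DG]{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995).
\bibitem[DW]{DW} B. Datskovsky and D. J. Wright, \emph{The adelic zeta function associated to the space of binary cubic forms II}, J. Reine Angew. Math. 367 (1986).
\bibitem[FK]{FK} N. Freitas and A. Kraus, \emph{Asymptotic Fermat over almost all real quadratic fields}, arXiv:2612.28053.
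\bibitem[FLS]{FLS} N. Freitas, B. V. Le Hung and S. Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. 201 (2015).
\bibitem[FS]{FS} N. Freitas and S. Siksek, \emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields}, Compos. Math. 151 (2015).
\bibitem[Ha]{Ha} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. 89 (1987).
\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).
\bibitem[Jo]{Jo} B. W. Jordan, \emph{Points on Shimura curves rational over number fields}, J. Reine Angew. Math. 371 (1986).
\bibitem[KW]{KW} A. C. Kable and D. J. Wright, \emph{Uniform distribution of the Steinitz invariants of quadratic and cubic extensions}, Compos. Math. 142 (2006).
\bibitem[LL]{LL} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $\mathrm{SL}(2)$}, Canad. J. Math. 31 (1979).
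\bibitem[LMO]{LMO} J. C. Lagarias, H. L. Montgomery and A. M. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. 54 (1979).
\bibitem[LV]{LV} E. Larson and D. Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu 13 (2014).
\bibitem[Ma]{Ma} B. Mazur, \emph{Questions about powers of numbers}, Notices Amer. Math. Soc. 47 (2000).
\bibitem[Mc]{Mc} D. McKinnon, \emph{Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces}, Bull. London Math. Soc. 43 (2011).
\bibitem[OA]{OA} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, 11 December 2026, as cited in \cite{Sk}.
\bibitem[SS]{SS} M. H. \c Seng\"un and S. Siksek, \emph{On the asymptotic Fermat's Last Theorem over number fields}, Comment. Math. Helv. 93 (2018).
\bibitem[ST]{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).
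\bibitem[Sk]{Sk} \emph{Decidability of the Skolem Problem from Vojta's Conjecture}, arXiv:2612.25347.
\bibitem[So]{So} C. Soul\'e, \emph{Perfect forms and the Vandiver conjecture}, J. Reine Angew. Math. 517 (1999).
\bibitem[Ta]{Ta} R. Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. 98 (1989).
\bibitem[Tu]{Tu} G. C. \c Turca\c s, \emph{Irreducible binary cubics and the generalised superelliptic equation over number fields}, Acta Arith. 192 (2020), 73--93.
\bibitem[Vo]{Vo} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res. Not. 1998, no. 21.
\end{thebibliography}

\end{document}
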